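\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\stsys}{stabsys}
\DeclareMathOperator{\ison}{IN}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Torus stability with the sharp exponent]{Stability for tori with small negative scalar curvature: the sharp integrability exponent}
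\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider metrics on the $n$-torus, $n\geq3$, with volume bounded above and stable $1$-systole bounded below, whose negative part of the scalar curvature tends to zero in $L^p$. For $n=3$ and $p>7/6$ we show, with no further hypothesis, that a subsequence converges to a flat torus after cutting along surfaces of vanishing area. In every dimension, under a lower bound on the isoperimetric constant, we show that subsequential convergence to a flat torus in the sense of Dong--Song holds for $p>\frac32-\frac1n$ and can fail for $p=\frac32-\frac1n$.
\end{abstract}
\maketitle

\section{Introduction}

A metric of nonnegative scalar curvature on a torus is flat, by the work of Schoen--Yau and Gromov--Lawson \cite{SY79,GL80}. The corresponding stability problem, raised by Gromov and Sormani \cite{Gromov,Sormani}, asks in what sense a metric is nearly flat when the negative part $R^-$ of its scalar curvature is small. Any answer must take account of other worlds attached through thin necks, of long splines, and of the drawstrings of \cite{LNN,KX}.

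One may suppress some of these phenomena by hypothesis. Lee--Naber--Neumayer \cite{LNN} assume an almost Euclidean entropy bound, Allen--Bryden--Kazaras \cite{ABK} assume isoperimetric and integral Ricci bounds, and Honda--Ketterer--Mondello--Perales--Rigoni \cite{HKMPR} assume a lower Ricci bound. Recently Bryden--Xie \cite{BX} proved measured Gromov--Hausdorff stability in all dimensions when $\|R^-\|_{L^1}\to0$, under bounds on the Ricci curvature, diameter and stable $1$-systole.

Alternatively, one may cut the bad regions off along hypersurfaces of small area. Dong--Song \cite{DS} proved the stability of the three-dimensional positive mass theorem in this sense, and Wang--Zhang \cite{WZ} have extended their theorem to all dimensions. For tori, the closest result is that of Bryden--Chen \cite{BC}. They prove subsequential Dong--Song convergence on $\T^3$ when $\|R^-\|_{L^2}\to0$, assuming uniform bounds on the volume, the stable $1$- and $2$-systoles, the Cheeger constant $\ison_1$, and a covering constant of a fundamental domain.

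We will keep only the first two of these bounds. Let $\F_n(V,\sigma)$ be the family of smooth metrics $g$ on $\T^n$ with
\[
|\T^n|_g\leq V\qquad\text{and}\qquad\stsys_1(g)\geq\sigma>0 .
\]

\begin{theorem}\label{thm:three}
Let $p>7/6$, and let $g_i\in\F_3(V,\sigma)$ satisfy $\|R^-_{g_i}\|_{L^p(g_i)}\to0$. After passing to a subsequence, there are a flat metric $g_\infty$, compact connected domains $\Omega_i$ with smooth boundary, and embeddings $U_i$ of $\Omega_i$ into the torus such that
\begin{equation}\label{eq:conclusion}
\begin{gathered}
|\partial\Omega_i|_{g_i}\to0,\qquad |U_i(\Omega_i)^c|_{g_\infty}\to0,\qquad
\sup_{\Omega_i}|U_i^*g_\infty-g_i|_{g_i}\to0,\\
\sup_{x,x'\in\Omega_i}\bigl|\hat d^{g_i}_{\Omega_i}(x,x')-d^{g_\infty}(U_i(x),U_i(x'))\bigr|\to0 .
\end{gathered}
\end{equation}
Here $\hat d^{g_i}_{\Omega_i}$ is the length metric of $\Omega_i$. If also $\inf_i\ison_1(g_i)>0$, then $|\Omega_i^c|_{g_i}\to0$, and $g_i$ converges to $g_\infty$ in the sense of Dong--Song.
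\end{theorem}

The last assertion contains the main theorem of \cite{BC}, with the covering constant and the $2$-systole removed and with $L^2$ replaced by $L^p$. Some hypothesis is needed for $|\Omega_i^c|\to0$, since a round sphere can be attached to a flat torus through an arbitrarily thin neck.

In general dimension the relevant exponent is
\[
p_n=\frac32-\frac1n .
\]

\begin{theorem}\label{thm:all}
Let $n\geq3$, and let $g_i\in\F_n(V,\sigma)$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $\inf_i\ison_{n/(n-1)}(g_i)>0$ and $\|R^-_{g_i}\|_{L^p(g_i)}\to0$ for some $p>p_n$;
\item[(b)] $\inf_i\ison_1(g_i)>0$ and $\|R^-_{g_i}\|_{L^\infty}\to0$.
\end{enumerate}
Then, after passing to a subsequence, there are $g_\infty,\Omega_i,U_i$ as in Theorem \ref{thm:three} which satisfy \eqref{eq:conclusion} and $|\Omega_i^c|_{g_i}\to0$. In particular, $g_i$ converges to a flat metric in the sense of Dong--Song.
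\end{theorem}

Note that $p_n$ lies below the scale invariant exponent $n/2$, and that $L^{3/2}$ suffices in every dimension. The ranges of $p$ in Theorems \ref{thm:three} and \ref{thm:all}(a) are exact.

\begin{theorem}\label{thm:sharp}
For each $n\geq3$ there are $V,\sigma>0$ and metrics $g_i\in\F_n(V,\sigma)$ with $\inf_i\ison_{n/(n-1)}(g_i)>0$ and $\|R^-_{g_i}\|_{L^{p_n}(g_i)}\to0$, such that no subsequence converges to a flat torus in the sense of Dong--Song.
\end{theorem}

Thus the Ricci bound in the $L^1$ theorem of \cite{BX} cannot be traded for an isoperimetric bound, even if excision is allowed. We do not know whether Theorem \ref{thm:three} holds as stated for $n\geq4$ and $p>p_n$. In those dimensions we use an isoperimetric hypothesis even to obtain \eqref{eq:conclusion}.

The proof replaces Stern's inequality \cite{Stern}, on which \cite{BC} is based. We stretch the metric by a bounded factor along the gradient of a minimal graph. This raises a weighted scalar curvature by a Hessian term, and the obstruction to positive scalar curvature forces that term to be small. Curvature identities for graphs go back to Schoen--Yau \cite{SY81}; see \cite{WZhu} for a weighted version. Minimal graphs are used for the stability of the positive mass theorem in \cite{WZ}.

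To treat the set where $R^-$ is large, we use a conformal factor and a weight, and then either a $\mu$-bubble (Theorem \ref{thm:three}) or a Callias potential (Theorem \ref{thm:all}). Conformal factors are combined with weights to treat singular sets in \cite{BW,KWW,WWX}, and $2p_n=3-\frac2n$ is the codimension threshold in \cite{KWW}. The passage from Hessian bounds to convergence follows the outline of \cite{DS,BC}.

\section{Background}

\subsection{Convergence in the sense of Dong--Song}
We use the formulation of \cite{BC}. Vertical bars denote the volume of a region or the area of a hypersurface, and boundaries may be empty.

\begin{definition}
Metrics $g_i$ on $\T^n$ converge to $g_\infty$ in the sense of Dong--Song if there are connected domains $\Omega_i$ with smooth boundary such that $|\Omega_i^c|_{g_i}+|\partial\Omega_i|_{g_i}\to0$ and $(\Omega_i,\hat d^{g_i}_{\Omega_i})\to(\T^n,d^{g_\infty})$ in the Gromov--Hausdorff sense.
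\end{definition}

The Gromov--Hausdorff convergence follows from \eqref{eq:conclusion}, because $U_i(\Omega_i)$ becomes dense.

\subsection{Stable systoles and degree}
The stable norm of a class in $H_1(\T^n;\R)$ is the infimum of the masses of the real cycles representing it. Its least value on nonzero integral classes is $\stsys_1(g)$. Let $g_0=\sum(d\theta^j)^2$ be the standard metric on $\T^n=\R^n/\Z^n$. The next lemma is contained in \cite[Section 3]{BX}.

\begin{lemma}\label{lem:F}
If $\stsys_1(g)\geq\sigma$, there is a smooth degree one map $F:(\T^n,g)\to(\T^n,g_0)$ with $|dF|\leq L=L(n,\sigma)$.
\end{lemma}
\begin{proof}
The norm dual to the stable norm is the infimum of $\sup|\omega|$ over closed forms $\omega$ in a given class. By Mahler's transference theorem, the successive minima of $H^1(\T^n;\Z)$ for this norm are at most $n!/\sigma$, so this lattice has a basis of norm at most $n\cdot n!/\sigma$; see \cite[Chapters V and VIII]{Cassels}. Integrate nearly optimal representatives of the basis, changing one sign if necessary.
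\end{proof}

Put $\omega^j=F^*d\theta^j$ and $\D(E)=\int_E\omega^1\wedge\dots\wedge\omega^n$. Then $\D(\T^n)=1$ and $|\D(E)|\leq L^n|E|$.

\begin{lemma}\label{lem:integer}
If $E$ has finite perimeter, then $\dist(\D(E),\Z)\leq C(n,L)|\partial E|$. If $E$ is a smoothly embedded ball, then $|\D(E)|\leq C(n,L)|\partial E|^{n/(n-1)}$.
\end{lemma}
\begin{proof}
The signed number $N(z)$ of preimages of $z$ in $E$ is an integer valued function with integral $\D(E)$. Its total variation is at most $L^{n-1}|\partial E|$, since pushing forward commutes with taking boundaries. Apply the Poincar\'e inequality on $(\T^n,g_0)$ with an integer median. If $E$ is a ball, lift $F|_E$ to $\R^n$, and use $|N|\leq|N|^{n/(n-1)}$ and the Euclidean Sobolev inequality.
\end{proof}

\subsection{Isoperimetric constants}
For $1\leq s\leq\frac n{n-1}$ let
\[
\ison_s(g)=\inf_E\frac{|\partial E|}{\min\{|E|,|E^c|\}^{1/s}} .
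\]
Then $\ison_1\geq V^{-1/n}\ison_{n/(n-1)}$ on $\F_n(V,\sigma)$. By the coarea formula, a $BV$ function $\psi$ with median $c$ satisfies
\begin{equation}\label{eq:sobolev}
\ison_s(g)\,\|\psi-c\|_{L^s}\leq\int|\nabla\psi| .
\end{equation}
Applying this to signed powers of $\psi-c$, we see that $\|\nabla\psi\|_{L^2}$ controls $\|\psi-c\|_{L^2}$ if $\ison_1$ is bounded below. It controls $\|\psi-c\|_{L^{2n/(n-2)}}$ if $\ison_{n/(n-1)}$ is bounded below.

\subsection{Weighted scalar curvature}
Let $(Y,g)$ be compact with boundary $\Gamma$ and outer normal $\nu$, and let $\mu=e^fdV_g$. Write $\dv_\mu$ for the divergence with respect to $\mu$, and set
\[
S(g,\mu)=R_g-2\Delta f-|\nabla f|^2,\qquad H_\mu=H+\partial_\nu f,\qquad \mu_\Gamma=e^fdA_g ,
\]
where $H=\dv_\Gamma\nu$. The function $S$ is Perelman's weighted scalar curvature. Define
\[
Q_{g,\mu}(\varphi)=\int_Y\bigl(4|\nabla\varphi|^2+S\varphi^2\bigr)d\mu+2\int_\Gamma H_\mu\varphi^2d\mu_\Gamma .
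\]
Integration by parts gives $Q_{g,\mu}(\varphi)=Q_{g,dV_g}(e^{f/2}\varphi)$. It therefore suffices to prove the next two lemmas for $\mu=dV_g$.

\begin{lemma}\label{lem:geroch3}
Let $Y$ be the complement in $\T^3$ of finitely many smooth open balls with disjoint closures. For any $g$ and $\mu$ on $Y$ there is a smooth $\varphi>0$ with $Q_{g,\mu}(\varphi)\leq0$.
\end{lemma}
\begin{proof}
Let $\varphi>0$ be the first eigenfunction of the form $\int_Y(8|\nabla\varphi|^2+R\varphi^2)+2\int_\Gamma H\varphi^2$, which dominates $Q$. If the eigenvalue were positive, $\varphi^4g$ would have $R>0$ and $H=0$, and a small perturbation would have $R>0$ and $H>0$. The double of $Y$ would then carry positive scalar curvature \cite[Theorem 5.7]{GL80}. But the double has a degree one map to $\T^3$, which forbids this \cite{SY79,GL80}. (If $\Gamma=\emptyset$, use $Y$ itself.)
\end{proof}

The second lemma is a version of the Callias operator method; compare \cite{CZ}.

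\begin{lemma}\label{lem:callias}
Let $g$ and $\mu$ be given on $\T^n$, let $F:\T^n\to\T^n$ be smooth of degree one, and let $m\geq0$ be smooth. Suppose $y\notin F(\supp m)$, and put $r=d^{g_0}(F(\cdot),y)$. For each $\varepsilon>0$ there is a smooth $\varphi>0$ with
\[
Q_{g,\mu}(\varphi)+\int\Bigl(m^2-2|\nabla m|-\frac{2nm|dF|}{r}\Bigr)\varphi^2d\mu\leq\varepsilon\int\varphi^2d\mu .
\]
\end{lemma}
\begin{proof}
On the universal cover put $\Psi=\widetilde F-\widetilde y$, where the tildes denote lifts. Then $|\Psi|\geq r$, and $\Psi$ differs by a periodic map from a linear map $x\mapsto\Lambda x$ with $\det\Lambda=1$. For $\varepsilon'>0$ let
\[
\Phi=\varepsilon'\Psi+\frac m2\frac{\Psi}{|\Psi|},
\]
which is smooth. Consider the $\Z_2$-graded $Cl_n$-linear spinor bundle, with Clifford multiplication $c$ and Dirac operator $D$. Right multiplication by $z\in\R^n$, composed with the grading, is a parallel odd symmetric endomorphism $\hat c(z)$. It anticommutes with $c$, and $\hat c(z)^2=|z|^2$. So $\mathcal B=D+\hat c(\Phi)$ satisfies
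\[
\mathcal B^2=\nabla^*\nabla+\tfrac14R+|\Phi|^2+\sum_jc(e_j)\hat c(\nabla_{e_j}\Phi).
\]
Since $|\Phi|$ grows linearly and $d\Phi$ is bounded, $\mathcal B$ is Fredholm. It remains so when $g$ is deformed linearly to $g_0$ and $\Phi$ to $\Lambda x$. The resulting operator is a supersymmetric harmonic oscillator with one-dimensional kernel. Hence $\mathcal B$ has graded index $\pm1$, and there is a nonzero $\psi\in W^{1,2}$ in its kernel.

Now $|\Phi|\geq m/2$, and the last term of $\mathcal B^2$ has norm at most $\frac12|\nabla m|+n|dF|(\varepsilon'+\frac m{2r})$. Let $\varphi^2$ be the sum of the translates of $|\psi|^2$ by the deck group. By the Kato and Cauchy--Schwarz inequalities, $\varphi$ lies in $W^{1,2}(\T^n)$ and satisfies the claim with $4n\varepsilon'\sup|dF|$ in place of $\varepsilon$. Take $\varepsilon'$ small and approximate $\varphi$ by smooth positive functions.
\end{proof}

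\section{Minimal graphs and a Hessian inequality}\label{sec:graphs}

In this section $(Y,g,\mu)$ is any compact weighted manifold with smooth boundary $\Gamma$. Let $\omega$ be a closed one-form with $|\omega|\leq L$, and let $\tau>0$. For a function $v$ write
\[
\alpha=\omega+dv,\qquad W=\sqrt{1+|\alpha|^2},\qquad X=\alpha^\sharp/W .
\]
We note that
\begin{equation}\label{eq:Xv}
X(v)\geq\frac{|\alpha|^2}{W}-L\geq\max\{|\alpha|-1,0\}-L .
\end{equation}

\begin{lemma}\label{lem:exist}
There is a smooth $v$ with $\dv_\mu X=\tau v$ in $Y$ and $\alpha(\nu)=0$ on $\Gamma$.
\end{lemma}
\begin{proof}
This is a capillarity problem, and we use Korevaar's method \cite{Korevaar}. Constants in this proof may depend on all the data. Replace $\omega$ by $s\omega$ for $s\in[0,1]$. The linearization is invertible because $\tau>0$. By the continuity method and the estimates for uniformly elliptic conormal problems \cite{Lieberman}, it suffices to bound $v$ in $C^1$.

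Fix $v_0$ with $\partial_\nu v_0=-\omega(\nu)$, and put $w=v-v_0$, so that $\partial_\nu w=0$. The maximum principle bounds $w$. Let $\nabla'$ and $\mathcal L$ be the gradient and drift Laplacian of the graph of a local primitive of $\alpha$, with measure $W\mu$. The graph has bounded weighted mean curvature $\tau v$. So $\mathcal Lw$ is bounded, as is $\mathcal L\psi$ for any fixed smooth $\psi$. If $\II$ is the second fundamental form of the graph, the Jacobi equation for vertical translations reads
\[
\mathcal LW^{-1}+\bigl(|\II|^2+(\Ric-\nabla^2f)(X,X)\bigr)W^{-1}=-\tau X(v)W^{-1}.
\]
With \eqref{eq:Xv} it gives $\mathcal L\log W\geq|\nabla'\log W|^2-C$.

On $\Gamma$ we have $\partial_\nu\log W=-\II_\Gamma(X,X)$. Fix $\psi$ with $\partial_\nu\psi<-|\II_\Gamma|$. For $K>0$, the maximum of $\log W+Kw+\psi$ is then attained in the interior, and there $|\nabla'(Kw+\psi)|^2\leq C(1+K)$. For $K$ large this forces $|\nabla'w|\leq\frac12$. Since $|\nabla'w|\geq(|\alpha|-C)/W$, it follows that $W$ is bounded at this point, and hence everywhere.
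\end{proof}

The following inequality plays the role of Stern's. It is important that $\mu$ is left unchanged, and that $t$ may be taken small.

\begin{proposition}\label{prop:stretch}
Let $v$ be as in Lemma \ref{lem:exist}, let $0<t<1$, and define $\hat g$ by $\hat g^{-1}=g^{-1}-tX\otimes X$. Then $(1-t)g^{-1}\leq\hat g^{-1}\leq g^{-1}$, and
\begin{equation}\label{eq:stretch}
S(\hat g,\mu)\geq S(g,\mu)+\frac t2\,W^{-6}|\nabla\alpha|^2-2\tau L .
\end{equation}
Moreover, $H_\mu$ and $\mu_\Gamma$ are the same for $g$ and $\hat g$.
\end{proposition}
\begin{proof}
On the interior of $\{\alpha=0\}$ the inequality is trivial, so by continuity we may work where $\alpha\neq0$. Locally $\alpha=ds$ and $g=N^2ds^2+g_s$ with $N=|\alpha|^{-1}$. Let $\nn$, $\II$ and $H$ be the unit normal, second fundamental form and mean curvature of the level sets. A subscript $s$ will denote their intrinsic operators, and a prime will denote differentiation along $\nn$. We have
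\begin{align*}
R&=R_s-2N^{-1}\Delta_sN-2H'-H^2-|\II|^2,\\
\Delta f&=f''+Hf'+\Delta_sf+\langle\nabla_s\log N,\nabla_sf\rangle .
\end{align*}
For a vector field $Z$ put $\mathcal T(Z)=(\dv_\mu Z)^2+2Z(\dv_\mu Z)$. Since $\dv_\mu\nn=H+f'$, the two formulas give
\begin{equation}\label{eq:split}
S(g,\mu)=S\bigl(g_s,e^fN\,dV_{g_s}\bigr)-|\nabla_s\log N|^2-|\II|^2-\mathcal T(\nn).
\end{equation}

Let $x=|X|$ and $b=\sqrt{1-tx^2}$. Passing to $\hat g$ replaces $N,\nn,\II$ by $N/b,b\nn,b\II$. It does not change the first term of \eqref{eq:split}, because $\mu=e^fN\,ds\,dV_{g_s}$ is fixed. For any function $k$,
\[
\mathcal T(k\nn)=k^2\mathcal T(\nn)+2(k^2)'\dv_\mu\nn+(k^2)''-(k')^2 .
\]
As $b^2+tx^2=1$, we get $\mathcal T(b\nn)+t\mathcal T(X)=\mathcal T(\nn)-(b')^2-t(x')^2$. Therefore
\[
S(\hat g,\mu)-S(g,\mu)=t\mathcal T(X)+tx^2|\II|^2+t(x')^2+(b')^2+|\nabla_s\log N|^2-|\nabla_s\log(N/b)|^2 .
\]
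Now $\nabla\log N=-W^2\nabla x/x$, $\nabla\log b=-tx\nabla x/b^2$, and $b^{-2}\leq W^2$. So the last two terms together equal
\[
\frac t{b^2}\Bigl(2W^2-\frac{tx^2}{b^2}\Bigr)|\nabla_sx|^2\geq t|\nabla_sx|^2 .
\]
Since $\nabla\alpha$ is symmetric and $\nabla|\alpha|=W^3\nabla x$,
\[
|\nabla\alpha|^2\leq|\alpha|^2|\II|^2+2\bigl|\nabla|\alpha|\bigr|^2\leq2W^6\bigl(x^2|\II|^2+|\nabla x|^2\bigr).
\]
Finally $\mathcal T(X)\geq2\tau X(v)\geq-2\tau L$ by \eqref{eq:Xv}. This proves \eqref{eq:stretch}.

Near $\Gamma$ let $\ell$ be the signed $g$-distance to $\Gamma$, with $\nabla\ell=\nu$. The $\hat g$-unit normal to its level sets is $(\nabla\ell-tX(\ell)X)/\sqrt{1-tX(\ell)^2}$. Since $X$ is tangent to $\Gamma$, both $X(\ell)$ and $X(X(\ell))$ vanish on $\Gamma$. So along $\Gamma$ this field equals $\nu$ and has the same $\mu$-divergence as $\nabla\ell$. This gives the last assertion.
\end{proof}

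\section{From $L^p$ bounds to Hessian bounds}

We treat three cases together: Case I is the setting of Theorem \ref{thm:three}, Case II is that of Theorem \ref{thm:all}(a), and Case III is that of Theorem \ref{thm:all}(b).

\begin{notation}
We suppress the index $i$, which is always taken large. The letter $C$ denotes constants independent of $i$, and limits refer to $i\to\infty$. Unmarked norms, derivatives and integrals refer to $g=g_i$. The map $F$ is given by Lemma \ref{lem:F}. We fix a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
\end{notation}

\subsection{A conformal factor and a weight}
In Cases I and II we may assume $p\leq\frac32$, by H\"older's inequality. Put
\[
\beta=\frac1{2(p-1)},\qquad a=\frac2n,\qquad\gamma_0=\frac2\beta-2(1-a).
\]
Then $\beta\geq1$, and the condition $p>p_n$ says exactly that $\gamma_0>0$.

Choose $\delta=\delta_i\in(0,1)$ with $\delta\to0$ and $\|R^-\|_{L^p}\leq\delta^2$. Choose a smooth $q\geq\delta^{1-p}(R^-)^p$ with $\int q\leq2\delta^2$, and solve
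\[
-\Delta u+\delta(u-1)=q .
\]
Then $u\geq1$. Testing with $1$ and with $\min\{u-1,2\}$ gives
\begin{equation}\label{eq:u}
\int(u-1)\leq2\delta,\qquad\int_{\{u\leq3\}}|\nabla u|^2\leq4\delta^2 .
\end{equation}
By the coarea formula there is a regular value $s\in(\frac32,2)$ such that $B=\{u>s\}$ satisfies
\begin{equation}\label{eq:B}
|B|+|\partial B|\leq C\delta .
\end{equation}
Let $\rho=u^\beta$ and $\lambda=\log\rho$. At each point either $R^-\leq\delta\rho^2$, or $(R^-/\delta)^{p-1}>u$ and hence $R^-\leq q/u$. Since $-2\Delta\lambda=-2\beta\Delta u/u+\frac2\beta|\nabla\lambda|^2$, we conclude that
\begin{equation}\label{eq:R}
R-2\Delta\lambda\geq\frac2\beta|\nabla\lambda|^2-C\delta\rho^2 .
\end{equation}
In Case III take $u\equiv1$, $\beta=1$, $B=\emptyset$, and positive $\delta\to0$ with $R^-\leq\delta$. Then \eqref{eq:u}--\eqref{eq:R} hold as well.

Define
\[
\tilde g=\rho^{2a}g\geq g,\qquad\mu=\rho^{1+a}dV_g=\rho^{a-1}dV_{\tilde g}.
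\]
The conformal change formulas and \eqref{eq:R} give
\begin{equation}\label{eq:Stilde}
\rho^{2a}S(\tilde g,\mu)=R-2\Delta\lambda-(1-a^2)|\nabla\lambda|^2\geq\bigl((1-a)^2+\gamma_0\bigr)|\nabla\lambda|^2-C\delta\rho^2 .
\end{equation}
For a hypersurface $\Gamma$, the weighted area and mean curvature in $(\tilde g,\mu)$ are
\begin{equation}\label{eq:Htilde}
\mu_\Gamma=\rho\,dA,\qquad H_\mu=\rho^{-a}(H+\partial_\nu\lambda).
\end{equation}

\subsection{Cutting along spheres}
In Case I we replace the isoperimetric hypothesis by the choice of a good domain.

\begin{lemma}\label{lem:core}
In Case I there are a number $h\in(0,1]$ and a domain $Y\subset\T^3$, the complement of finitely many smooth open balls with disjoint closures, with the following properties. Write $\Gamma=\partial Y$.
\begin{enumerate}
\item $\delta=o(h^2)$, $\int_\Gamma\rho=o(h)$, $\int_Y\rho^2\leq C$ and $\D(Y)\to1$.
\item $H+\partial_\nu\lambda=-h\rho$ on $\Gamma$.
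\item If $\psi$ is Lipschitz on $Y$, and $c$ is a median of $\psi$ for the measure $\varkappa=\rho\,dA|_\Gamma+h\rho^2dV|_Y$, then
\begin{equation}\label{eq:cheeger}
\int_\Gamma\rho|\psi-c|+h\int_Y\rho^2|\psi-c|\leq\int_Y\rho|\nabla\psi| .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For $h\geq\delta$ minimize
\[
\mathcal A_h(E)=\int_{\partial E}\rho+h\int_E\rho^2
\]
among sets of finite perimeter with $\D(E)\geq\frac13$. A minimizer $Y_h$ exists by $BV$ compactness. Let $A(h)$ be the minimum. The competitor $B^c$ shows that $A(h)\leq Ch$. Using $Y_h$ as a competitor for $\mathcal A_{2h}$ gives
\[
\frac1{2h}\int_{\partial Y_h}\rho\leq\frac{A(h)}h-\frac{A(2h)}{2h}.
\]
Sum this over the numbers $h=2^k\delta^{1/4}$, $k\geq0$, which are at most $1$. The right side telescopes to at most $C$, and the number of terms tends to infinity. So one of these $h$ has $\int_{\partial Y_h}\rho=o(h)$. Fix it, and let $Y=Y_h$.

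By Lemma \ref{lem:integer}, $\D(Y)\geq1-o(1)$. Thus the constraint is inactive, and $Y$ minimizes $\mathcal A_h$ among all sets close to it in $L^1$. By the regularity theory for prescribed mean curvature \cite{Maggi}, $\Gamma$ is smooth. The first variation gives (2). The second variation gives
\[
0\leq\int_\Gamma\rho\Bigl(|\nabla_\Gamma\psi|^2+\bigl(\nabla^2\lambda(\nu,\nu)+h\rho\,\partial_\nu\lambda-|\II|^2-\Ric(\nu,\nu)\bigr)\psi^2\Bigr).
\]
Take $\psi=\rho^{-1/2}$ on a component $\Sigma$, and $\psi=0$ on the others. If $K$ is the Gauss curvature, then
\[
|\II|^2+\Ric(\nu,\nu)\geq\tfrac12R-K+\tfrac34H^2,\qquad
\nabla^2\lambda(\nu,\nu)=\Delta\lambda-\Delta_\Gamma\lambda-H\partial_\nu\lambda .
\]
Inserting these, (2) and \eqref{eq:R}, we find
\[
\int_\Sigma K\geq\int_\Sigma\Bigl(\bigl(\tfrac1\beta-\tfrac14\bigr)|\nabla\lambda|^2-\tfrac12h\rho|\nabla\lambda|+\tfrac34h^2\rho^2-C\delta\rho^2\Bigr).
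\]
As $\beta<3$, the first three terms form a positive definite quadratic form in $(|\nabla\lambda|,h\rho)$. As $\delta=o(h^2)$, the integral is positive. So $\Sigma$ is a sphere.

Since $\T^3$ is irreducible, each component of $\Gamma$ bounds a ball $B_k$, and these balls are nested or disjoint. By Lemma \ref{lem:integer}, $\sum|\D(B_k)|\to0$. The complement $Y'$ of their union is a component of $\T^3\setminus\Gamma$, and $\D(Y')\to1$. If $Y'$ were not contained in $Y$, then $1_Y$ would be a signed sum of the $1_{B_k}$, and we would have $\D(Y)\to0$. So $Y'\subset Y$, and minimality gives $Y=Y'$ up to a null set. This proves (1).

Finally, let $E\subset Y$ be a regular superlevel set of a smooth function. One of $E$ and $Y\setminus E$ satisfies the constraint. Comparing it with $Y$ yields
\[
\min\{\varkappa(E),\varkappa(Y\setminus E)\}\leq\int_{\partial E\cap\operatorname{int}Y}\rho .
\]
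The coarea formula and approximation now give (3).
\end{proof}

\subsection{Choosing a point away from the bad set}
In Case II we do not cut. We will instead place a Callias potential on $B$, and for this we need the following estimate.

\begin{lemma}\label{lem:y}
In Case II there is a point $y\notin F(\overline B)$ such that $r=d^{g_0}(F(\cdot),y)$ satisfies $\int_Br^{-n}\to0$.
\end{lemma}
\begin{proof}
By \eqref{eq:B}, the set $F(\overline B)$ has measure at most $C\delta$, and the average over $y$ of $\int_{\partial B}r^{1-n}$ is at most $C\delta$. So we may choose $y\notin F(\overline B)$ with $\int_{\partial B}r^{1-n}\leq C\delta$. Let $r_s=\max\{r,s\}$ and $I(s)=\int_Br_s^{-n}$. The function $1_Br_s^{1-n}$ has median zero, and $|\nabla r_s|\leq L$. Hence \eqref{eq:sobolev} gives
\[
I(s)^{(n-1)/n}\leq C\delta+CI(s).
\]
So there is $c_0>0$, independent of $i$ and $s$, such that $I(s)\leq c_0$ implies $I(s)\leq C\delta^{n/(n-1)}<c_0$. Now $I$ is continuous and $I(1)\leq|B|<c_0$. Thus $I(s)\leq C\delta^{n/(n-1)}$ for all $s\in(0,1]$, and we let $s\to0$.
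\end{proof}

\subsection{The Hessian estimate}
In Cases II and III put $Y=\T^n$ and $h=1$. In all three cases we then have
\begin{equation}\label{eq:Y}
\delta=o(h^2),\qquad|\partial Y|=o(h),\qquad\D(Y)\to1,\qquad C^{-1}\leq|Y|\leq V .
\end{equation}
Moreover, by \eqref{eq:cheeger} or \eqref{eq:sobolev}, every Lipschitz function $\psi$ on $Y$ supported in $\{u\leq2\}$ satisfies
\begin{equation}\label{eq:P}
h\inf_{c\in\R}\int_Y|\psi-c|\leq C\int_Y|\nabla\psi| .
\end{equation}

Apply Lemma \ref{lem:exist} to $(Y,\tilde g,\mu)$ with $\omega=\omega^j$ and $\tau=\delta$. We obtain functions $v^j$ and forms $\alpha^j=\omega^j+dv^j$. Let $W_j$ be the corresponding function $W$, computed with $\tilde g$.

\begin{proposition}\label{prop:hessian}
For each $j$ we have $\int_{Y\cap\{u\leq2\}}|\alpha^j|\leq C$, and there is a smooth function $\phi_j>0$ on $Y$ with
\[
\int_Y(\phi_j-1)^2\to0,\qquad\int_Y\Bigl(|\nabla\phi_j|^2+W_j^{-6}|\tilde\nabla\alpha^j|_{\tilde g}^2\,\phi_j^2\Bigr)=o(h^2).
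\]
\end{proposition}
\begin{proof}
We drop the index $j$. Test the equation for $v$ with $\eta^2v$, where $\eta=\zeta(u-1)$. This gives
\[
\int_Y\eta^2X(v)\,d\mu=-\int_Y\bigl(\delta\eta^2v^2+2\eta vX(\eta)\bigr)d\mu\leq\frac1\delta\int_Y|\tilde\nabla\eta|_{\tilde g}^2\,d\mu\leq C\delta ,
\]
by \eqref{eq:u}. Since $\rho$ is bounded on $\supp\eta$, the first claim follows from \eqref{eq:Xv}.

Let $\hat g$ be obtained from $\tilde g$ by Proposition \ref{prop:stretch}, with a small $t$ depending only on $n$ and $\beta$. Given $\varphi>0$, put
\[
\phi=\rho^{(1-a)/2}\varphi,\qquad\mathbf x=\nabla\phi,\qquad\mathbf y=(1-a)\phi\nabla\lambda,\qquad P=\tfrac t2W^{-6}|\tilde\nabla\alpha|^2_{\tilde g}\phi^2 .
\]
Then $|\tilde\nabla\varphi|^2_{\tilde g}\,d\mu=|\mathbf x-\frac12\mathbf y|^2dV$ and $\varphi^2d\mu=\rho^{2a}\phi^2dV$, where $1\leq\rho^{2a}\leq\rho^2$. By Proposition \ref{prop:stretch}, \eqref{eq:Stilde}, \eqref{eq:Htilde} and Lemma \ref{lem:core}(2),
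\begin{equation}\label{eq:master}
\begin{split}
Q_{\hat g,\mu}(\varphi)\geq{}&\int_Y\Bigl(4(1-t)|\mathbf x-\tfrac12\mathbf y|^2+|\mathbf y|^2+\gamma_0\phi^2|\nabla\lambda|^2+P\Bigr)\\
&-C\delta\int_Y\rho^2\phi^2-2h\int_\Gamma\rho\phi^2 .
\end{split}
\end{equation}

\emph{Case I.} Lemma \ref{lem:geroch3} gives $\varphi>0$ with $Q_{\hat g,\mu}(\varphi)\leq0$. Scale it so that $1$ is a $\varkappa$-median of $\phi$. We have
\[
4|\mathbf x-\tfrac12\mathbf y|^2+|\mathbf y|^2=2|\mathbf x|^2+2|\mathbf x-\mathbf y|^2 .
\]
Since $\gamma_0>0$, we can therefore fix $t,\gamma>0$ so small that the first integrand in \eqref{eq:master} is at least $(2+2\gamma)|\nabla\phi|^2+P$.

Let $\xi=\phi-1$. Applying \eqref{eq:cheeger} to $\xi|\xi|$ gives
\[
h\int_\Gamma\rho\xi^2+h^2\int_Y\rho^2\xi^2\leq2h\int_Y\rho|\xi||\nabla\phi| .
\]
It follows that
\begin{equation}\label{eq:trace}
h\int_\Gamma\rho\xi^2\leq\int_Y|\nabla\phi|^2,\qquad h^2\int_Y\rho^2\xi^2\leq4\int_Y|\nabla\phi|^2 .
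\end{equation}
Since $2\phi^2\leq(2+\gamma)\xi^2+C$, we obtain from \eqref{eq:master}
\[
\int_Y\bigl((2+2\gamma)|\nabla\phi|^2+P\bigr)\leq\bigl(2+\gamma+C\delta h^{-2}\bigr)\int_Y|\nabla\phi|^2+Ch\int_\Gamma\rho+C\delta\int_Y\rho^2 .
\]
By Lemma \ref{lem:core}(1) we conclude that $\int_Y(|\nabla\phi|^2+P)=o(h^2)$. Then \eqref{eq:trace} gives $\int_Y\xi^2\to0$.

\emph{Case II.} Let $\vartheta=1-\zeta(u-1)$ and $m=\vartheta\rho^{1-a}$, so that $\supp m\subset B$. Take $y$ and $r$ from Lemma \ref{lem:y}, and let $\varphi$ be given by Lemma \ref{lem:callias} for $(\hat g,\mu)$ with $\varepsilon=\delta$. Since $\hat g\geq\tilde g$,
\[
\rho^{2a}\Bigl(m^2-2|dm|_{\hat g}-\frac{2nm|dF|_{\hat g}}r\Bigr)
\geq\vartheta^2\rho^2-2(1-a)\vartheta\rho|\nabla\lambda|-C1_B|\nabla\lambda|-\frac{C\vartheta\rho}r .
\]
Here we used that $\nabla\vartheta$ is supported in $\{2\leq u\leq3\}$. By Young's inequality, and since $r$ is bounded, there is a fixed $\gamma>0$ such that the right side is at least
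\[
\gamma\vartheta^2\rho^2-\bigl((1-a)^2+\tfrac12\gamma_0\bigr)|\nabla\lambda|^2-C1_Br^{-2}.
\]
For large $i$ we also have $C\delta\rho^2\leq\gamma\vartheta^2\rho^2+C'\delta$, because $\vartheta=1$ where $u\geq3$. Combining these facts with \eqref{eq:master} and Lemma \ref{lem:callias}, we get
\[
\int\Bigl(4(1-t)|\mathbf x-\tfrac12\mathbf y|^2+\tfrac12\gamma_0\phi^2|\nabla\lambda|^2+P\Bigr)\leq C\int\bigl(\delta+1_Br^{-2}\bigr)\phi^2 .
\]
The left side controls $\int(|\nabla\phi|^2+P)$. Scale $\phi$ to have median $1$. By Lemma \ref{lem:y}, $\delta+1_Br^{-2}\to0$ in $L^{n/2}$. So the H\"older and Sobolev inequalities bound the right side by $o(1)(1+\int|\nabla\phi|^2)$. Thus $\int(|\nabla\phi|^2+P)\to0$, and the Poincar\'e inequality gives $\int(\phi-1)^2\to0$.

\emph{Case III.} Lemma \ref{lem:callias} with $m=0$ and \eqref{eq:master} give $\int(|\nabla\phi|^2+P)\leq C\delta\int\phi^2$. Scale $\phi$ to have median $1$ and use the Poincar\'e inequality.
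\end{proof}

\section{Approximation by constant matrices}

From now on the three cases are treated in the same way. Write $g^{jk}=g(\alpha^j,\alpha^k)$, and define $J$ by $\alpha^1\wedge\dots\wedge\alpha^n=J\,dV$. Thus $\det(g^{jk})=J^2$.

\begin{proposition}\label{prop:constant}
After passing to a subsequence, there are a positive definite matrix $A=(A^{jk})$ and compact domains $G_i\subset\operatorname{int}Y$ with smooth boundary such that
\[
|\partial G_i|\to0,\qquad\int_{G_i}J\to1,\qquad\sup_{G_i}\Bigl(\sum_{j,k}|g^{jk}-A^{jk}|+\bigl|J-\sqrt{\det A}\bigr|\Bigr)\to0 .
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:hessian} and \eqref{eq:Y}, we may fix $K$ so that $\max_j|\alpha^j|\leq K$ on $Y\cap\{u\leq2\}$, outside a set of volume $\frac14|Y|$. Let $\chi_0$ be a smooth cutoff which vanishes near $\partial Y$, equals $1$ outside a collar of volume $o(1)$, and has $\int|\nabla\chi_0|\leq2|\partial Y|$. Put
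\[
\chi=\chi_0\,\zeta(2u-2)\prod_j\zeta\bigl(|\alpha^j|^2/K^2\bigr)\,\zeta\bigl(8(\phi_j-1)^2\bigr).
\]
Then $\chi=1$ on at least half of $Y$. On $\supp\chi$ we have $u\leq2$, $|\alpha^j|\leq2K$ and $|\phi_j-1|\leq\frac12$. Hence, on this set, $W_j\leq C$ and $|\nabla\alpha^j|\leq C|\tilde\nabla\alpha^j|_{\tilde g}+C|\nabla u|$. By Proposition \ref{prop:hessian}, \eqref{eq:u}, \eqref{eq:Y} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:BV}
\int_Y\Bigl(|\nabla\chi|+\sum_{j,k}|\nabla(\chi g^{jk})|+|\nabla(\chi J)|\Bigr)=o(h).
\end{equation}
By \eqref{eq:P}, each of the bounded functions $\chi$, $\chi g^{jk}$, $\chi J$ is within $o(1)$ of a constant in $L^1(Y)$. For $\chi$ this constant tends to $1$. Passing to a subsequence, we get $|Y|\to V_\infty>0$ and
\begin{equation}\label{eq:L1}
\int_Y\Bigl(|1-\chi|+\sum_{j,k}|\chi g^{jk}-A^{jk}|+|\chi J-J_\infty|\Bigr)\to0 ,
\end{equation}
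where $A$ is symmetric and nonnegative, and $\det A=J_\infty^2$.

We claim that $J_\infty V_\infty=1$. Subtract a constant from each $v^j$, so that its median on $Y$ is zero. This does not change $\alpha^j$. By \eqref{eq:BV} there are numbers $T=T_i$ with $hT\to\infty$ and $T\int|\nabla\chi|\to0$. The functions $\psi=\chi\min\{(v^j)_\pm,T\}$ vanish on half of $Y$, and $|\nabla v^j|\leq C$ on $\supp\chi$. So \eqref{eq:P} gives $h\int\psi\leq C\int|\nabla\psi|\leq C$. Together with \eqref{eq:L1}, this shows that $E=\{\max_j|v^j|\geq T\}$ has volume tending to zero.

Let $\chi_T=\chi\prod_j\zeta\bigl((v^j/T)^2\bigr)$, so that $\int_Y|1-\chi_T|\to0$. We have
\[
\alpha^1\wedge\dots\wedge\alpha^n-\omega^1\wedge\dots\wedge\omega^n=d\Theta,
\]
where
\[
\Theta=\sum_j(-1)^{j-1}v^j\,\alpha^1\wedge\dots\wedge\alpha^{j-1}\wedge\omega^{j+1}\wedge\dots\wedge\omega^n .
\]
On $\supp\chi_T$ we have $|\Theta|\leq CT$ and $|\nabla\chi_T|\leq|\nabla\chi|+CT^{-1}1_E$. By Stokes' theorem,
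\[
\Bigl|\int_Y\chi_T\,d\Theta\Bigr|\leq CT\int_Y|\nabla\chi|+C|E|\to0 .
\]
Therefore $J_\infty V_\infty=\lim\int_Y\chi_TJ=\lim\D(Y)=1$, as claimed. In particular $A$ is positive definite and $J_\infty=\sqrt{\det A}$.

Finally, consider the smooth function
\[
e=(1-\chi)^2+\sum_{j,k}(\chi g^{jk}-A^{jk})^2+(\chi J-J_\infty)^2 .
\]
By \eqref{eq:BV} and \eqref{eq:L1}, $\varepsilon_i=\int_Y(e+|\nabla e|)+1/i$ tends to zero. The coarea formula gives a regular value $s\in(\sqrt{\varepsilon_i},2\sqrt{\varepsilon_i})$ with $|\{e=s\}|\leq2\sqrt{\varepsilon_i}$, and $|\{e>s\}|\leq\sqrt{\varepsilon_i}$. Since $e\geq1$ near $\partial Y$, the domain $G_i=\{e\leq s\}$ has the required properties.
\end{proof}

\section{Convergence}

We need the following version of the approximation lemma of Dong--Song \cite{DS}; see also \cite[Appendix]{BC}. It is proved for all $n\geq3$ in the appendix.

\begin{lemma}\label{lem:DS}
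Let $O_i$ be open subsets of a fixed flat $n$-torus, $n\geq3$, with $|O_i^c|\to0$. Suppose $\partial O_i$ lies in a closed immersed hypersurface $\Sigma_i$ with $|\Sigma_i|\to0$. Then, for large $i$, there are compact connected domains $O_i'\subset O_i$ with smooth boundary such that
\[
|(O_i')^c|+|\partial O_i'|\to0,\qquad\sup_{O_i'\times O_i'}|\hat d_{O_i'}-d|\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:three} and \ref{thm:all}]
Let $A$ and $G_i$ be as in Proposition \ref{prop:constant}. Define
\[
g_\infty=\sum_{j,k}(A^{-1})_{jk}\,d\theta^jd\theta^k,\qquad U_i=F+(v^1,\dots,v^n):Y\to\T^n .
\]
Then $U_i^*d\theta^j=\alpha^j$. So $U_i$ is an orientation preserving local diffeomorphism near $G_i$, and $\sup_{G_i}|U_i^*g_\infty-g_i|_{g_i}\to0$. The immersed hypersurface $\Sigma_i=U_i(\partial G_i)$ has area tending to zero.

Let $N_i(z)$ be the number of preimages of $z$ in $G_i$. This function is locally constant off $\Sigma_i$, and its total variation is at most $C|\partial G_i|\to0$. Also $\int N_i\,dV_{g_0}=\int_{G_i}J\to1$. By the Poincar\'e inequality, $N_i\to1$ in $L^1$. Since $N_i$ is integer valued, the open set
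\[
O_i=\{z\notin\Sigma_i:N_i(z)=1\}
\]
satisfies $|O_i^c|\to0$ and $\partial O_i\subset\Sigma_i$. Moreover, $U_i$ maps $G_i\cap U_i^{-1}(O_i)$ diffeomorphically onto $O_i$.

Take $O_i'$ from Lemma \ref{lem:DS}, and set $\Omega_i=G_i\cap U_i^{-1}(O_i')$. The diffeomorphism $U_i:\Omega_i\to O_i'$ changes lengths by a factor $1+o(1)$, and so \eqref{eq:conclusion} holds. In particular $|\Omega_i|\to|\T^n|_{g_\infty}>0$. If $\ison_1(g_i)$ is bounded below, then $\min\{|\Omega_i|,|\Omega_i^c|\}\leq C|\partial\Omega_i|\to0$, and hence $|\Omega_i^c|\to0$.
\end{proof}

\section{Sharpness of the exponent}

A negative mass Schwarzschild singularity lets a torus carry nonflat metrics of nonnegative scalar curvature away from the singular set. We show that such a singularity can be smoothed at arbitrarily small cost in $L^{p_n}$, by spreading the smoothing over many scales.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
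Unmarked quantities now refer to $g_0$. Fix $0<r_1<r_2<\frac14$, and let $D=\{|x|<r_2\}\subset\T^n$. Choose a smooth function $w$ on $\T^n$, equal to $1$ outside $D$ and radially nondecreasing in $D$, such that
\[
\{w\leq0\}=\{|x|\leq r_1\},\qquad\partial_rw(r_1)>0,\qquad\Delta w\leq0\text{ on }\{w>0\}.
\]
For instance, take a concave function of $r_1^{2-n}-|x|^{2-n}$ and modify it near the origin. Since $w$ is nonconstant and equals $1$ outside $D$, we have $\Delta w<0$ somewhere in $\{w>0\}$.

Choose smooth convex functions $\psi_i:\R\to(0,\infty)$ with $\psi_i=e^{-3i}$ on $(-\infty,e^{-3i}]$ and
\[
\supp\psi_i''\subset[e^{-3i},e^{-i}],\qquad\psi_i''(s)\leq\frac1{is}\ \text{ for }s>0,\qquad\int\psi_i''=1 .
\]
Then $\psi_i(s)\leq s$ for $s\geq e^{-3i}$, and $\psi_i(s)-s$ is a constant of size at most $e^{-i}$ for $s\geq e^{-i}$. Put $u_i=\psi_i(w)\leq1$ and $g_i=u_i^{4/(n-2)}g_0$.

\emph{Curvature.} We have
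\[
R_{g_i}=-\tfrac{4(n-1)}{n-2}u_i^{-(n+2)/(n-2)}\Delta u_i,\qquad\Delta u_i\leq\psi_i''(w)|\nabla w|^2 .
\]
For $p=p_n$ one has $\frac{2n-p(n+2)}{n-2}=p-1>0$. Therefore
\[
\int(R^-_{g_i})^p\,dV_{g_i}\leq C\int(\psi_i'')^p\psi_i^{p-1}\,ds\leq Ci^{-p}\int_{e^{-3i}}^{e^{-i}}\frac{ds}s\leq Ci^{1-p}\to0 .
\]

\emph{Volume, systole and isoperimetric constant.} The volume is at most $1$. A fixed smooth map homotopic to the identity and constant on $D$ is uniformly Lipschitz from $g_i$ to $g_0$. This bounds the stable systoles from below.

Let $\varpi=u_i^{2(n-1)/(n-2)}$. For a smooth function $\xi$,
\[
\int|\nabla\xi|_{g_i}dV_{g_i}=\int\varpi|\nabla\xi|,\qquad\|\xi\|_{L^{n/(n-1)}(g_i)}=\|\varpi\xi\|_{L^{n/(n-1)}}.
\]
Suppose $\xi$ has mean zero on $D^c$, where $\varpi$ is a constant tending to $1$. The Poincar\'e and trace inequalities on $D^c$ bound $\int_{D^c}|\xi|+\int_{\partial D}|\xi|$ by $C\int\varpi|\nabla\xi|$. The divergence theorem for the field $\varpi|\xi|x$ on $D$ then gives
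\[
\int_D\bigl(n\varpi+|x|\,\partial_r\varpi\bigr)|\xi|\leq C\int\varpi|\nabla\xi| .
\]
Since $\partial_r\varpi$ is nonnegative and vanishes for $|x|<r_1$, we get $\|\varpi\xi\|_{W^{1,1}}\leq C\int\varpi|\nabla\xi|$. The Sobolev inequality of $g_0$ now yields
\[
\inf_c\|\xi-c\|_{L^{n/(n-1)}(g_i)}\leq C\int|\nabla\xi|_{g_i}dV_{g_i}
\]
for all $\xi$. This bounds $\ison_{n/(n-1)}(g_i)$ from below.

\emph{Failure of convergence.} On $\{w>0\}$ the metrics $g_i$ converge locally smoothly to $g_*=w^{4/(n-2)}g_0$. Take a small convex $g_*$-ball $D_*$ on which $R_{g_*}>0$. Suppose that a subsequence converges to a flat torus in the sense of Dong--Song, with domains $\Omega_i$.

By the area formula, the pairs in $D_*\times D_*$ whose $g_*$-segment meets $\partial\Omega_i$ have measure at most $C|\partial\Omega_i|_{g_i}\to0$. Also $|D_*\setminus\Omega_i|\to0$. So, given $x_1,\dots,x_N\in D_*$, there are points $x_k^i\to x_k$ whose connecting segments all lie in $\Omega_i$. Since $\hat d^{g_i}_{\Omega_i}\geq d^{g_i}$, it follows that $\hat d^{g_i}_{\Omega_i}(x_k^i,x_l^i)\to d^{g_*}(x_k,x_l)$. Thus every finite subset of $D_*$ embeds isometrically in the flat torus, and by compactness so does $D_*$. A distance preserving map between Riemannian $n$-manifolds is a local isometry. This contradicts $R_{g_*}>0$.
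\end{proof}

\section{Appendix}

\subsection{Dong--Song curve approximation}
\begin{proof}[Proof of Lemma \ref{lem:DS}]
By a diagonal argument, it suffices to fix a small $r>0$ and to construct $O_i'$ with $|(O_i')^c|+|\partial O_i'|\to0$ and $\hat d_{O_i'}\leq d+Cr$ for large $i$. Here $C$ depends only on the torus.

Call two points \emph{joined} if a minimizing segment between them lies in $O_i$. By Crofton's formula, the pairs which are not joined have measure at most $C(|\Sigma_i|+|O_i^c|)\to0$. Cover the torus by finitely many balls of radius $r^2$. For large $i$ we can choose a point $x_k$ in each ball so that the $x_k$ are pairwise joined, and each $x_k$ is joined to all points outside a set of measure $o(1)$.

Let $\mathcal G\subset O_i$ be the union of those segments between the $x_k$ which have length at most $2r$. Any $x_k$ and $x_l$ are connected in $\mathcal G$ by a path of length at most $d(x_k,x_l)+Cr$. To see this, divide their segment into at most $C/r$ pieces of length at most $r$, and move each division point by at most $2r^2$ to one of the chosen points.

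Let $\varrho$ be the distance, measured within $O_i$, to the set $\{x_k\}$. It is locally $1$-Lipschitz where finite, and $\varrho\leq2r^2$ outside a set of measure $o(1)$. For small $s>0$ consider the function on $O_i$ given by
\[
\zeta(4\varrho/r)\,\bigl(1-\zeta(\dist(\cdot,\Sigma_i)/s)\bigr).
\]
It is Lipschitz and compactly supported in $O_i\cap\{\varrho<r\}$. For $s$ small enough, depending on $i$, the $2s$-neighborhood of $\Sigma_i$ has volume at most $Cs|\Sigma_i|$. So the function equals $1$ outside a set of measure $o(1)$, and its gradient is $o(1)$ in $L^1$. Mollification and the coarea formula give a compact smooth domain $E_i\subset O_i\cap\{\varrho<r\}$ with $|E_i^c|+|\partial E_i|\to0$.

In each component of $E_i$ choose a finite $r$-net for its length metric. Connect each net point to some $x_k$ by a path in $O_i$ of length less than $r$. Let $O_i'\subset O_i$ be obtained by adding to $E_i$ thin tubes around these paths and around $\mathcal G$, in general position, and rounding the corners. Since $n\geq3$, the added boundary area can be made arbitrarily small. If the tubes are thin enough, every point of $O_i'$ is connected within $O_i'$ to some $x_k$ by a path of length at most $4r$. Hence $O_i'$ is connected and $\hat d_{O_i'}\leq d+Cr$.
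\end{proof}

\begin{thebibliography}{HKMPR}

\bibitem[ABK]{ABK} B. Allen, E. Bryden and D. Kazaras, \emph{Stability of the positive mass theorem and torus rigidity theorems under integral curvature bounds}, arXiv:2210.04340.

\bibitem[BW]{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem[BC]{BC} E. Bryden and L. Chen, \emph{Stability for a class of three-tori with small negative scalar curvature}, arXiv:2404.12795.

\bibitem[BX]{BX} E. Bryden and Z. Xie, \emph{Torus and Positive Mass stability for metrics with Ricci curvature lower bound}, arXiv:2608.09067.

\bibitem[Ca]{Cassels} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[CZ]{CZ} S. Cecchini and R. Zeidler, \emph{Scalar and mean curvature comparison via the Dirac operator}, Geom. Topol. 28 (2024).

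\bibitem[DS]{DS} C. Dong and A. Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent. Math. 239 (2025).

\bibitem[Gr]{Gromov} M. Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. 12 (2014).

\bibitem[GL]{GL80} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. 111 (1980).

\bibitem[HKMPR]{HKMPR} S. Honda, C. Ketterer, I. Mondello, R. Perales and C. Rigoni, \emph{Gromov--Hausdorff stability of tori under Ricci and integral scalar curvature bounds}, arXiv:2311.01342.

\bibitem[KX]{KX} D. Kazaras and K. Xu, \emph{Drawstrings and flexibility in the Geroch conjecture}, arXiv:2309.03756.

\bibitem[KWW]{KWW} M. Khuri, J. Wang and J. Wang, \emph{Riemannian positive mass theorem in all dimensions in the presence of low-codimension singularities}, arXiv:2606.23529.

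\bibitem[Ko]{Korevaar} N. Korevaar, \emph{Maximum principle gradient estimates for the capillary problem}, Comm. Partial Differential Equations 13 (1988).

\bibitem[LNN]{LNN} M.-C. Lee, A. Naber and R. Neumayer, \emph{$d_p$ convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds}, arXiv:2010.15663.

\bibitem[Li]{Lieberman} G. Lieberman, \emph{Oblique derivative problems for elliptic equations}, World Scientific, 2013.

\bibitem[Ma]{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[SY1]{SY79} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979).

\bibitem[SY2]{SY81} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981).

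\bibitem[So]{Sormani} C. Sormani et al., \emph{Conjectures on convergence and scalar curvature}, arXiv:2103.10093.

\bibitem[St]{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022).

\bibitem[WZ]{WZ} G. Wang and Y. Zhang, \emph{Stability of the Riemannian positive mass theorem in all dimensions}, arXiv:2609.01540.

\bibitem[WWX]{WWX} J. Wang, J. Wang and Z. Xie, \emph{$L^\infty$-metrics on tori and Schoen's conjecture}, arXiv:2606.21325.

\bibitem[WZhu]{WZhu} Z. Wang and J. Zhu, \emph{Uniform positive scalar curvature from supercritical quadratic decay}, arXiv:2610.05933.

\end{thebibliography}
\end{document}
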